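\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\SU}{{\mathcal{U}}}
\newcommand{\SK}{{\mathcal{K}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\SV}{{\mathcal{V}}}
\newcommand{\SH}{{\mathcal{H}}}
\newcommand{\SJ}{{\mathcal{J}}}
\newcommand{\SP}{{\mathcal{P}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SR}{{\mathcal{R}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\too}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
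\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Bundles trivial on one family of Hecke curves]{Vector bundles over moduli spaces trivial on one family of Hecke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of semistable vector bundles of rank $r$ and arbitrary fixed determinant on a smooth complex projective curve $X$ of genus $g\geq 2$, with $(g,r)\neq(2,2)$. We prove that a vector bundle on $M$ is trivial if it is trivial on the members of a single complete one-parameter family of Hecke curves, provided that the point of $X$ and the two bundles defining the Hecke curve all move. In particular, the Hecke curves through one general point suffice. In large genus any point lying on a Hecke curve can be used. For the other simple simply connected structure groups, only the point of $X$ has to move.
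\end{abstract}

\maketitle

\section{Introduction}

The Hecke curves of Narasimhan and Ramanan \cite{NR} are, for the moduli spaces of bundles on a curve, the analogue of lines in a projective space. Biswas and G\'omez \cite{BG} proved that, for genus at least three and coprime rank and degree, a vector bundle on the moduli space which is trivial on all Hecke curves is trivial. On $\PP^N$ the lines through one point are enough \cite[p.~51]{OSS}, and so is a single pencil of lines \cite[Section 6]{BG}. They asked whether the Hecke curves through one point are enough as well. Here we address this question, and we prove the analogue of the statement on pencils.

Fix a smooth connected complex projective curve $X$ of genus $g\geq2$, an integer $r\geq2$, and a line bundle $\xi$ on $X$ of any degree $d$. Let $M=M_X(r,\xi)$ be the moduli space of semistable bundles of rank $r$ and determinant $\xi$. We leave out the case $g=r=2$, where $M$ is $\PP^3$ or an intersection of two quadrics.

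A \emph{Hecke curve} is given by a point $x\in X$ and vector bundles $F^-\subset F^+$ of rank $r$ with $\det F^\pm=\xi(\pm x)$ and $F^+/F^-\cong\CC_x^{\oplus2}$. It is the projective line of bundles lying strictly between $F^-$ and $F^+$. It \emph{lies in $M$} if all these bundles are semistable. We say that a collection of Hecke curves in $M$ \emph{detects triviality} if every vector bundle which is defined on a Zariski open subset of $M$ containing these curves, and is trivial on each of them, is trivial.

A \emph{complete family} is a family $(x(b),F_b^-,F_b^+)$ of Hecke curves parametrized by a smooth connected projective curve $B$. It is \emph{stationary} if, for one of the two signs, the bundles $F_b^\pm$ are all semistable and are all S-equivalent up to tensoring with line bundles. We prove the following (see Theorem \ref{main}):

\begin{theorem}\label{thmA}
A non-stationary complete family of Hecke curves in $M$ detects triviality if $x:B\to X$ is non-constant. A family in the stable locus with $x$ constant never detects triviality.
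\end{theorem}

For Hecke curves through a fixed point we obtain the following (see Section \ref{sec:point}):

\begin{theorem}\label{thmB}
Let $V$ denote a semistable bundle of rank $r$ and determinant $\xi$.
\begin{enumerate}
\item Every complete family of Hecke curves in $M$ through $V$, with $x$ non-constant, detects triviality. Such families exist for all $V$ in a dense open subset of $M$.
\item If $g\geq 2r^2-5r+5$, then for every $V$ the Hecke curves in $M$ through $V$ detect triviality, as soon as there is at least one of them.
\item Statement (2) is false for $r=g+2$ and a suitable $\xi$.
\end{enumerate}
\end{theorem}

The example for (3) is a bundle on an open subset with complement of codimension at least two. We do not claim that it extends to a vector bundle on $M$.

Hecke curves of principal bundles are defined using the highest root; see Section \ref{sec:hecke}, and also \cite{WW}. Outside type A there are no exceptional families (see Theorem \ref{main}):

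\begin{theorem}\label{thmC}
Let $G$ be a simple simply connected group not of type A, and let $g\geq 2$. A complete family of Hecke curves in the moduli space of semistable $G$-bundles detects triviality if $x$ is non-constant. For families in the regularly stable locus the converse holds.
\end{theorem}

In type A we do not know whether the stationary families with $x$ non-constant detect triviality.

The general criteria in the literature require triviality on all rational curves \cite{BdS}, or on all members of an unsplit covering family \cite[Proposition 1.2]{AW}. The proof in \cite{BG} shows that $c_2$ vanishes and then applies a theorem of Simpson. Our proof has two steps. First, if a bundle is trivial on all Hecke curves outside codimension two, then it has a connection. This is Ward's construction \cite{Wa}, which was used with minimal rational curves by Hwang and Mok \cite{HM}. It applies because the tangent map of Hecke curves is given by a complete linear system \cite[Section 3]{HR}. Second, a family as above meets every divisor in the space of Hecke curves. For this we use the coset construction of Goddard, Kent and Olive \cite{GKO} to show that a divisor missing the family would produce a holomorphic connection on $K_X$.

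\section{The moduli stack}

We treat two cases together.
\begin{enumerate}
\item[(A)] $G={\rm SL}_r$ with $(g,r)\neq(2,2)$, and $\SM$ is the stack of vector bundles $V$ of rank $r$ with an isomorphism $\det V\cong\xi$.
\item[(B)] $G$ is simple, simply connected and not of type A, and $\SM$ is the stack of principal $G$-bundles $V$ on $X$.
\end{enumerate}
The stack $\SM$ is smooth and irreducible, and the moduli space $M$ of semistable objects is normal and projective. Let $\SM^\circ\subset \SM$ and $M^\circ\subset M$ be the regularly stable loci, consisting of the stable objects whose automorphism group is the center $Z(G)$. In case (A) these are the stable loci. The variety $M^\circ$ is smooth, and $\SM^\circ\to M^\circ$ is a $Z(G)$-gerbe. We write $\ad V$ for the adjoint bundle with fiber ${\rm Lie}(G)$.

\begin{lemma}\label{codim}
The unstable locus has codimension at least three in $\SM$. The complements of $\SM^\circ$ and $M^\circ$ have codimension at least two. An open subset of $M^\circ$ with complement of codimension at least two is simply connected.
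\end{lemma}

\begin{proof}
Let $Q\subset G$ be a maximal parabolic subgroup. Consider the bundles with a reduction to $Q$ for which the vector bundle associated to ${\rm Lie}(G)/{\rm Lie}(Q)$ has degree $s$. By Riemann--Roch for the stack of $Q$-bundles, they form a subset of codimension at least
\begin{equation}\label{eq:codim}
(g-1)\dim G/Q-s .
\end{equation}
Our assumptions give $(g-1)\dim G/Q\geq2$. A non-stable bundle has such a reduction with $s\leq0$, and an unstable bundle has one with $s<0$. A stable bundle with a non-central automorphism reduces to a proper reductive subgroup $H$, the centralizer of an element of finite order. These bundles have codimension at least $(g-1)\dim G/H\geq2$. The statement on $M^\circ$ follows, since the preimage in $\SM$ of a divisor of $M$ contains a divisor.

The stack $\SM$ is the quotient of an affine space of holomorphic structures by a gauge group \cite{AB}. This group is connected because $G$ is $2$-connected, so $\SM$ is simply connected. Removing a closed substack of codimension at least two preserves this property, and so does passing from a gerbe to its base.
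\end{proof}

In case (A) we need some standard facts, valid for every $\xi$. Let $\Theta$ be the positive generator of $\Pic(\SM)$. For a smooth connected projective curve $B$,
\begin{equation}\label{eq:pic}
\Pic(B\times\SM)=\Pic(B)\oplus\ZZ\,\Theta
\end{equation}
\cite[Section 4.2]{BH}. A power of $\Theta$ descends to an ample line bundle on $M$ \cite{DN}. Sections of positive powers of $\Theta$ vanish at the unstable bundles, because these violate the Hilbert--Mumford inequality for $\Theta$ \cite[Section 1]{He}.

\section{Hecke curves}\label{sec:hecke}

Let $I\subset G(\CC((t)))$ be the standard Iwahori subgroup, and let $\Fl=G(\CC((t)))/I$, with base point $o$. For a proper subset $N$ of the nodes of the affine Dynkin diagram, let $I_N\supset I$ be the corresponding parahoric subgroup. Each node $i$ gives a Schubert line $C_i=I_{\{i\}}/I$ through $o$. From now on, $N$ is the set of nodes which are neither equal nor adjacent to the affine node $0$. Then $I_N\subset G(\CC[[t]])$ is the preimage of the stabilizer of the line of highest root vectors, and $I_{N\cup\{0\}}/I_N\cong\PP^1$.

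Consider the quadruples $(x,t,V,\sigma)$, where $t$ is a formal coordinate at $x\in X$, and $\sigma$ is a trivialization of $V\in\SM$ on the formal disc at $x$. The group $G(\CC((t)))\rtimes\Aut\CC[[t]]$ acts on them by regluing and change of coordinate. Taking the quotients by the semidirect products of $\Aut\CC[[t]]$ with $I$, $I_N$ and $I_{N\cup\{0\}}$, we get smooth irreducible stacks over $X$,
$$
\SF\too\SU\stackrel{q}{\too}\SK .
$$
(In case (A), $\sigma$ is any trivialization of the vector bundle, and the groups are enlarged by the scalars $\CC[[t]]^*$, which act trivially on $\Fl$.) Both maps are smooth, projective and surjective, and $q$ is a $\PP^1$-bundle. Let $p:\SU\to\SM$ be the projection. The Hecke curves are the restrictions of $p$ to the fibers of $q$, and a complete family is a morphism $B\to\SK$.

The map $p$ is smooth and projective. Its fiber $\SU_V\subset\PP(\ad V)$ consists of the lines $\CC e\subset(\ad V)_x$, $x\in X$, with $e$ conjugate to a highest root vector. It parametrizes the Hecke curves through $V$. Since $p$ and $q$ are smooth and proper, we have:
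\begin{equation}\label{eq:meet}
\parbox{0.8\textwidth}{the Hecke curves meeting a closed substack of $\SM$ of codimension $c$ form a closed substack of $\SK$ of codimension at least $c-1$.}
\end{equation}

A point $z\in\SF$ over $x$ is a bundle with a Borel reduction at $x$. A \emph{frame} at $z$ is a pair $(t,\sigma)$ compatible with the reduction. It defines a morphism
\begin{equation}\label{eq:gamma}
\gamma:\Fl\too\SF_x,\qquad \gamma(o)=z .
\end{equation}
This morphism is surjective, because any two objects of $\SM$ are isomorphic over $X\setminus\{x\}$ \cite{DS}. A change of frame composes $\gamma$ with the action of an element of $I\rtimes\Aut\CC[[t]]$.

For vector bundles, the next lemma is the description of the tangent map in \cite[Section 3]{HR}.

\begin{lemma}\label{tangent}
Over $\SM^\circ$, the natural map $\Omega_{\SM}\to p_*\Omega_{\SU/\SK}$ is an isomorphism. For $V\in\SM^\circ$, the tangent lines of the Hecke curves in any dense open subset of $\SU_V$ span $T_VM$.
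\end{lemma}

\begin{proof}
Near $V$, the Hecke curve given by $\CC e\subset(\ad V)_x$ is obtained by regluing $V$ with $\exp(st^{-1}e)$, $s\in\CC$. So its tangent line is $\CC e\otimes T_xX\subset (\ad V)(x)|_x$, and $dp$ is the coboundary map to $H^1(X,\ad V)$. By Serre duality, the transpose of $dp$ is the evaluation map
$$
H^0(X,(\ad V)^*\otimes K_X)\too(\CC e)^*\otimes (K_X)_x .
$$
By the Borel--Weil theorem, the direct image on $X$ of $\Omega_{\SU/\SK}|_{\SU_V}$ is $(\ad V)^*\otimes K_X$. Hence $T_V^*M\to H^0(\SU_V,\Omega_{\SU/\SK})$ is bijective. This gives the second statement, and the first follows by Grauert's theorem.
\end{proof}

For the rest of this section we are in case (A). A point of $\SF$ over $x$ is a chain of bundles $(V_i)_{i\in\ZZ}$ with
$$
V_{i+1}/V_i\cong\CC_x,\qquad V_{i+r}=V_i(x),\qquad \det V_i=\xi(ix).
$$
Here $V=V_0$ and $F^\pm=V_{\pm1}$. We label the nodes by $\ZZ/r\ZZ$ so that $V_i$ is the member which varies along $C_i$. A point of $\SU_V$ is a flag $\ell\subset\Pi\subset V_x$, where the line $\ell$ is the kernel of $V_x\to F^+_x$ and the hyperplane $\Pi$ is the image of $F_x^-$.

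Let $\theta_i\in\Pic(\SF)\otimes\QQ$ be $1/2r$ times the class of $(\det R\Gamma(X,\End V_i))^{-1}$. If a complete curve $B\to\SF$ is given by bundles $\SV_i$ on $X\times B$, then $\theta_i\cdot B=c_2(\End\SV_i)/2r$.

On any space over $X$, let $P$ be the pullback of the class of a point. For a bundle $W$ on $X$ of slope $\mu(W)$, let $\Gr_m(W)$ be the Grassmann bundle of its quotients of rank $m$, with universal quotient $A$. Put
$$
\eta=c_1(A)-m\mu(W)P .
$$
If $W$ is semistable, then $\eta$ is nef. Moreover, an effective divisor of numerical class $a\eta+bP$ then has $b\geq0$, because the direct image on $X$ of its line bundle is semistable of slope $b$. The same holds after a finite base change of $X$.

\begin{lemma}\label{degree}
Suppose that $\SV_j$ is, up to tensoring with a line bundle, the pullback of a bundle $W$ on $X$, and let $1\leq m\leq r$. Then
$$
\theta_{j\mp m}\cdot B=\Big(\eta+\frac{m(r-m)}{r}(g-1)P\Big)\cdot B ,
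$$
where $B$ maps to $\Gr_m(W)$ by means of $\SV_{j-m}$, respectively to $\Gr_m(W^*)$ by means of $\SV_{j+m}^*$. In particular, $\theta_i\cdot C_j=\delta_{ij}$ for $i,j\in\ZZ/r\ZZ$.
\end{lemma}

\begin{proof}
By duality it is enough to treat $\SV_{j-m}$, and we may assume that $\SV_j$ is the pullback of $W$. Let $n=P\cdot B$, and let $\Gamma\subset X\times B$ be the graph of $x$, so $\Gamma^2=-n(2g-2)$. The quotient $\SV_j/\SV_{j-m}$ is the bundle $A$ on $\Gamma$. Hence
$$
c_1(\SV_{j-m})=c_1(W)-m\Gamma,\qquad \ch_2(\SV_{j-m})=-\deg A+m\Gamma^2/2 .
$$
Substituting in $c_2(\End)=c_1^2-2r\ch_2$, we get
$$
c_2(\End\SV_{j-m})=2r\big(\deg A-mn\mu(W)\big)+m(r-m)(2g-2)n .
$$
On $C_j$, the bundle $V_j$ varies in the fixed bundle $V_{j+1}$, with $n=0$ and $\deg A=1$.
\end{proof}

As in \cite[Section 5]{BG}, we can fix the determinant of $F^\pm$ by passing to a cover. Fix $x_0\in X$, and let $x:B\to X$ have graph $\Gamma$. After replacing $B$ by a finite cover, there is a line bundle $\SR$ on $X\times B$ with
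\begin{equation}\label{eq:root}
\SR^{\otimes r}\cong\SO(\Gamma-\{x_0\}\times B).
\end{equation}

\section{Construction of a connection}

Let $E$ be a vector bundle on an open subset $U\subset M$. Let $\SK_E\subset\SK$ consist of the Hecke curves which lie in $U$ and on which $E$ is trivial. It is open, since $q$ is proper and the trivial bundle on $\PP^1$ is rigid.

\begin{proposition}\label{ward}
If the complement of $\SK_E$ has codimension at least two, then $E$ is trivial.
\end{proposition}

\begin{proof}
Put $U^\circ=U\cap M^\circ$, and let $\SU^\circ\subset\SU$ be its preimage. The hypothesis and Lemma \ref{codim} imply that the complements of $\SU^\circ$ in $\SU$ and of $U^\circ$ in $M$ have codimension at least two.

On $q^{-1}(\SK_E)$ we have $p^*E=q^*q_*p^*E$. So there is a relative connection
$$
D:p^*E\too p^*E\otimes\Omega_{\SU/\SK}
$$
which kills the sections that are constant along the fibers of $q$. Locally $D$ is given by a matrix of functions, so it extends to $\SU^\circ$ by Hartogs' theorem. By Lemma \ref{tangent}, its direct image is a map
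$$
\nabla:E\too E\otimes\Omega_{U^\circ}.
$$
The isomorphism of that lemma sends $df$ to the relative differential of $p^*f$. Therefore $\nabla$ satisfies the Leibniz rule, and it is a connection.

We show that $\nabla$ is flat. By \eqref{eq:meet}, a general Hecke curve lies in $U^\circ$ and belongs to $\SK_E$. Let $n=\dim M$, and let $V$ be general. By Lemma \ref{tangent}, there are $n$ such Hecke curves through $V$, based at distinct points of $X$, whose tangent lines span $T_VM$. Performing the $n$ modifications simultaneously, we get a dominant rational map
$$
\psi:(\PP^1)^n\dashrightarrow U^\circ .
$$
It is defined along the $n$ coordinate lines through the base point, and $\psi^*E$ is trivial on them. By openness the same is true for a general line in each of the $n$ directions. The $(i,j)$-th component of the curvature of $\psi^*\nabla$ restricts, on such a line in the $i$-th direction, to a section of a direct sum of copies of $\SO(-2)$. Hence it vanishes, and $\nabla$ is flat.

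Since $U^\circ$ is simply connected, $E|_{U^\circ}$ is holomorphically trivial. As $M$ is normal, the reflexive extension of $E|_{U^\circ}$ to $M$ is also holomorphically trivial, and hence trivial by GAGA. Its restriction to $U$ is $E$.
\end{proof}

\section{Divisors in the space of Hecke curves}

Let $J\subset\SK$ be a prime divisor, and let $\SJ\subset\SF$ be its preimage. Let $a_i$ be the degree of $\gamma^*\SO(\SJ)$ on $C_i$, with $\gamma$ as in \eqref{eq:gamma}. Since $\SF$ is connected, $a_i$ does not depend on $z$ or on the frame. Taking $z\notin\SJ$ shows that $a_i\geq0$. Also $a_i=0$ for $i\in N\cup\{0\}$, because these lines are contracted in $\SK$.

Let $\Lambda=\sum a_i\Lambda_i$ be the corresponding dominant weight of the affine Lie algebra, with level $k$ and finite part $\lambda$. Let $\SH$ be the integrable module of highest weight $\Lambda$, with highest weight vector $v$. We recall two facts from \cite[Chapters VIII and XIII]{Ku}. A line bundle on $\Fl$ is determined by its degrees on the $C_i$, so $\gamma^*\SO(\SJ)$ is the pullback $L_\Lambda$ of $\SO(1)$ under the orbit map $\Fl\to\PP(\SH)$. Also, $H^0(\Fl,L_\Lambda)=\SH^*$, and the duals of the spaces of sections on the Schubert varieties are the Demazure submodules, which exhaust $\SH$. As $\gamma$ is surjective, it follows in particular that
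\begin{equation}\label{eq:vertical}
\text{if $k=0$, then $\SJ$ is a union of fibers of $\SF\too X$.}
\end{equation}

Normalize the invariant form so that the highest root $\vartheta$ has $(\vartheta,\vartheta)=2$. Let $\rho$ be the half sum of the positive roots, and let $h=(\rho,\vartheta)+1$ be the dual Coxeter number.

\begin{lemma}\label{coset}
If $J$ is disjoint from a complete family $B$ with $x$ non-constant, then
$$
2k(\lambda,\rho)=h(\lambda,\lambda).
$$
\end{lemma}

\begin{proof}
Let $L_n$ be the Sugawara operators on $\SH$. They satisfy $L_nv=0$ for $n>0$, and
$$
L_0v=\Delta(k,\lambda)v,\qquad \Delta(k,\lambda)=\frac{(\lambda,\lambda+2\rho)}{2(k+h)} .
$$
The operators $L_0-\Delta(k,\lambda),L_1,L_2,\ldots$ represent the vector fields $-t^{n+1}\partial_t$, $n\geq0$. They integrate to an action of $\Aut\CC[[t]]$ on $\SH$ which fixes $v$, and for which $\Fl\to\PP(\SH)$ is equivariant.

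On $\SH\otimes\SH$, put $T_n=L_n\otimes1+1\otimes L_n$. Let $L'_n$ be the Sugawara operators for the diagonal action, which has level $2k$. The operators $L''_n=T_n-L'_n$ satisfy the Virasoro relations, and they commute with the diagonal action of the centrally extended loop algebra, hence with all $L'_m$ (\cite{GKO}, \cite[Lecture 10]{KR}). Put
$$
u=v\otimes v,\qquad w=L''_{-1}u .
$$
We have $L''_nu=0$ for $n>0$, and $L''_0u=\epsilon u$, where
$$
\epsilon=2\Delta(k,\lambda)-\Delta(2k,2\lambda)=\frac{2k(\lambda,\rho)-h(\lambda,\lambda)}{(k+h)(2k+h)} .
$$
The central extension of $I$ acts on $u$ and on $w$ by the same character, because it commutes with $L''_{-1}$. The Virasoro relations give
\begin{equation}\label{eq:vir}
\big(T_0-2\Delta(k,\lambda)\big)w=w,\qquad T_1w=2\epsilon u,\qquad T_nw=0\quad(n\geq2).
\end{equation}

Take a point $z\in\SF\setminus\SJ$ and a frame $(t,\sigma)$ at $z$. The pullback by $\gamma$ of the canonical section of $\SO(\SJ)$ is an element $\phi\in\SH^*$, well defined up to a scalar, with $\phi(v)\neq0$. Normalize it by $\phi(v)=1$, and define
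$$
c(z,t)=(\phi\otimes\phi)(w)\in\CC .
$$
This number does not depend on $\sigma$, since $u$ and $w$ transform by the same character. Its dependence on $t$ is given by \eqref{eq:vir}. Rescaling $t$ multiplies it by a nonzero constant. Replacing $t$ by $t+\beta t^2+O(t^3)$ adds $\pm2\epsilon\beta$ to it, with a fixed sign.

Suppose that $\epsilon\neq0$. Then there is a coordinate $t$ with $c(z,t)=0$, unique up to rescaling and terms of order at least three. Sending $dt|_x$ to the $1$-jet of $dt$ gives a splitting at $x$, depending only on $z$, of the jet sequence
\begin{equation}\label{eq:jet}
0\too K_X^{\otimes2}\too J^1(K_X)\too K_X\too0 .
\end{equation}

After passing to a finite cover, lift $B$ to $\SF\setminus\SJ$. Locally on $B$ we can choose a family of frames. For a Schubert variety $Y\subset\Fl$ we have $H^1(Y,\SO_Y)=0$. So, locally on $B$, the pullback of $\SO(\SJ)$ to $B\times Y$ is isomorphic to the pullback of $L_\Lambda$. Therefore the restriction of $\phi$ to any Demazure submodule varies holomorphically with $b\in B$, and so does $c$. We conclude that the pullback of \eqref{eq:jet} to $B$ splits.

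The class of \eqref{eq:jet} in $H^1(X,K_X)$ is nonzero, because $\deg K_X\neq0$. The map $H^1(X,K_X)\to H^1(B,x^*K_X)$ is injective, because $x$ is finite. This contradiction shows that $\epsilon=0$.
\end{proof}

In case (A) we write $a_\pm=a_{\pm1}$ if $r\geq3$. If $r=2$, the nodes $\pm1$ coincide, and we put $a_+=a_1$ and $a_-=0$. In both situations $k=a_++a_-$.

\begin{proposition}\label{divisor}
Let $B\to\SK$ be a complete family with $x$ non-constant. In case (A), assume that it is not stationary. Then it meets every prime divisor $J\subset\SK$.
\end{proposition}

\begin{proof}
Suppose that $B$ misses $J$. Since $x$ is surjective, \eqref{eq:vertical} gives $k>0$.

In case (B) exactly one node is adjacent to $0$, so $\lambda$ is a multiple of $\vartheta$. From $a_0=0$ we get $(\lambda,\vartheta)=k$, and hence $\lambda=k\vartheta/2$. Then
$$
2k(\lambda,\rho)-h(\lambda,\lambda)=k^2(h-2)/2 .
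$$
As $h\geq3$, this contradicts Lemma \ref{coset}.

In case (A) we have $h=r$ and, up to the diagram automorphism, $\lambda=a_+\omega_1+a_-\omega_{r-1}$. So
$$
2(\lambda,\rho)=k(r-1),\qquad r(\lambda,\lambda)=(r-1)k^2-2(r-2)a_+a_- .
$$
Lemma \ref{coset} now gives $a_+a_-=0$. Thus there is only one node $i$ with $a_i\neq0$, and $i=\pm1$.

Let $\SM_i$ be the stack of pairs $(x,V_i)$. The map $\SF\to\SM_i$ is a flag bundle whose Schubert lines are the $C_j$ with $j\neq i$. Hence $\SJ$ is the preimage of a divisor on $\SM_i$. After passing to a finite cover of $B$, tensoring with $\SR^{-i}$ (see \eqref{eq:root}) identifies $\SM_i\times_XB$ with $B\times\SM'$, where $\SM'$ is the stack of bundles with determinant $\xi(ix_0)$. The family gives a morphism $f:B\to\SM'$. By \eqref{eq:pic}, the divisor is defined by a section $s$ of $L\boxtimes\Theta^m$, with $L\in\Pic(B)$ and $m>0$. This section has no zero on the graph of $f$, so
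$$
\deg L+m\deg f^*\Theta=0 .
$$
Restricting $s$ to $B\times\{f(b)\}$ shows that $\deg L\geq0$. Restricting it to $\{b\}\times\SM'$ shows that $f(b)$ is semistable for every $b$, and that $\deg f^*\Theta\geq0$. Therefore $\deg f^*\Theta=0$, and $B$ is mapped to a point of $M_X(r,\xi(ix_0))$. So the family is stationary, which is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $B$ be a complete family of Hecke curves in $M$.
\begin{enumerate}
\item If $x$ is non-constant and, in case (A), the family is not stationary, then it detects triviality.
\item If $x$ is constant and the family lies in $M^\circ$, then there is a nontrivial vector bundle on $M^\circ$ which is trivial on all its members.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $E$ is defined and trivial along all the members, then $B$ maps into $\SK_E$. By Proposition \ref{divisor}, the complement of $\SK_E$ contains no divisor. So $E$ is trivial by Proposition \ref{ward}.

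(2) A general Hecke curve $C$ lies in $M^\circ$ and is based at a point $y\neq x$. Let $E$ be the bundle on $M^\circ$ with fiber $(\ad V)_y$ over $V$. It is trivial on every Hecke curve based at $x$. On $C$, the lines $\CC e$ in the proof of Lemma \ref{tangent} form a subbundle of $E$ isomorphic to $T_{\PP^1}$. Hence $E$ is not trivial.
\end{proof}

\section{Hecke curves through a fixed point}\label{sec:point}

Throughout this section we are in case (A), and $V$ is semistable of slope $\mu=d/r$. Let $\Sigma\subset\SU_V$ be the closed subset of Hecke curves through $V$ which do not lie in $M$. On $\SU_V$ we have the nef classes
$$
\eta_+=c_1(\ell^*)+\mu P,\qquad \eta_-=c_1(V/\Pi)-\mu P ,
$$
and Lemma \ref{degree} gives the numerical equivalence
\begin{equation}\label{eq:thetaV}
\theta_{\pm1}\equiv\eta_\pm+\frac{r-1}{r}(g-1)P .
\end{equation}

\begin{theorem}\label{point}
Every complete irreducible curve in $\SU_V\setminus\Sigma$ which dominates $X$ detects triviality. Such curves exist for all $V$ in a dense open subset of $M$.
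\end{theorem}

\begin{proof}
By \eqref{eq:thetaV}, both $\theta_1$ and $\theta_{-1}$ have positive degree on such a curve. On a stationary family one of them has degree zero. Indeed, after twisting by $\SR^{\mp1}$, the bundles $F^\pm_b$ give a constant map to $M_X(r,\xi(\pm x_0))$, and $\theta_{\pm1}$ is a multiple of the pullback of $\Theta$. So Theorem \ref{main} applies.

By Lemma \ref{codim} and \eqref{eq:meet}, the subset $\Sigma$ has codimension at least two in $\SU_V$ for general $V$. A general complete intersection curve in $\SU_V$ then avoids $\Sigma$ and dominates $X$.
\end{proof}

In \cite{BG} a Hecke curve is required to have $F^+$ $(0,1)$-stable in the sense of \cite{NR}. This holds for all Hecke curves through $V$ if $\deg S+1<\mu\rk S$ for every proper subbundle $S\neq0$ of $V$. By \eqref{eq:codim}, a general $V$ has this property when $g\geq3$ and $r$ is coprime to $d$. So Theorem \ref{point} contains the theorem of \cite{BG}.

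For special $V$ the set $\Sigma$ may contain divisors. For a proper subbundle $S\neq0$ of $V$, put
$$
Y_S=\{(x,\ell,\Pi)\mid \ell\subset S_x\subset\Pi\}\subset\SU_V .
$$

\begin{lemma}\label{sigma}
The set $\Sigma$ is the union of the $Y_S$ with $\deg S+1>\mu\rk S$.
\end{lemma}

\begin{proof}
Let $V'$ be an unstable member of the Hecke curve $(x,\ell,\Pi)$, with a subbundle $S'$ of slope greater than $\mu$. Let $S\subset V$ be the subbundle which agrees with $S'$ away from $x$. Then $S\cap F^-=S'\cap F^-$ has colength at most one in each of $S$ and $S'$, and $\deg S<\deg S'$. So $S\subset F^-$ and $\deg S'=\deg S+1$. The inclusion means that $S_x\subset\Pi$. Since $S$ is not saturated in $F^+$, we also have $\ell\subset S_x$.

Conversely, if $\ell\subset S_x\subset\Pi$, then the saturation $S'$ of $S$ in $F^+$ has degree $\deg S+1$. It is contained in the member $F^-+S'$ of the Hecke curve.
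\end{proof}

\begin{theorem}\label{every}
Assume that $g-1>(r-1)(2r-3)$ and $\Sigma\neq\SU_V$. Then the Hecke curves in $M$ through $V$ detect triviality.
\end{theorem}

\begin{proof}
By Proposition \ref{ward}, it is enough to show that there is no prime divisor $J\subset\SK$ whose pullback $J_V$ to $\SU_V$ is supported on $\Sigma$. Suppose that $J$ is such a divisor. By Lemma \ref{sigma}, every irreducible component of $\Sigma$ dominates $X$. So $k>0$, by \eqref{eq:vertical}.

The class $\SJ-a_+\theta_1-a_-\theta_{-1}$ has degree zero on all $C_j$. Hence it comes from $X\times\SM$ and, by \eqref{eq:pic}, from $X$. Thus
$$
\SJ\equiv a_+\theta_1+a_-\theta_{-1}+bP
$$
for some $b\in\QQ$.

We first bound $b$ from below. Take a finite cover of $X$ carrying a line bundle $\SR$ as in \eqref{eq:root}, and a general stable bundle $W$ with determinant $\xi(x_0)$. The Hecke curves with $F^+=W\otimes\SR$ are parametrized by the pullback of $\Gr_2(W)$ to this cover. They are not all in $J$, since $W$ is general. By Lemma \ref{degree}, $J$ cuts out on this variety an effective divisor of class
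$$
a_-\eta+\Big(b+\frac{2(r-2)}{r}(g-1)a_-\Big)P .
$$
So the coefficient of $P$ is nonnegative. The same holds with $a_+$ in place of $a_-$, by fixing $F^-$. Averaging the two inequalities and using \eqref{eq:thetaV}, we get
\begin{equation}\label{eq:lower}
J_V\equiv a_+\eta_++a_-\eta_-+b'P,\qquad b'\geq\frac{g-1}{r}\,k .
\end{equation}

Put $n=2r-3=\dim\SU_V-1$, $H=\eta_++\eta_-$ and $\nu=H^n\cdot P>0$. The variety $\SU_V$ is a divisor of class $H$ in $\PP(V)\times_X\PP(V^*)$, where $\eta_\pm^r=0$. So all products of $n+1$ of the classes $\eta_\pm$ vanish on $\SU_V$. By the symmetry of the fibers, $\eta_\pm\cdot H^{n-1}\cdot P=\nu/2$. Hence
\begin{equation}\label{eq:numbers}
J_V\cdot H^n=b'\nu,\qquad J_V\cdot H^{n-1}\cdot P=k\nu/2 .
\end{equation}

Let $D$ be a component of $J_V$. It is a component of $\Sigma$, so a general point of $D$ lies on some $Y_S\subset D$ with
$$
0\leq\delta:=\mu\rk S-\deg S\leq(r-1)/r .
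$$
The semistability of $V$ gives $\mu_{\min}(S)\geq\mu-\delta$ and $\mu_{\max}(V/S)\leq\mu+\delta$. The direct image on $X$ of $mH|_{Y_S}$ is $\Sym^m(S^*)\otimes\Sym^m(V/S)$, and its maximal slope is at most $2m\delta$. So, for rational $\tau>2(r-1)/r$, no positive multiple of $H-\tau P$ has a nonzero section on $Y_S$. Therefore $H-\tau P$ is not big on $D$.

For nef classes $\alpha,\beta$ on a projective variety of dimension $n$, the class $\alpha-\beta$ is big if $\alpha^n>n\alpha^{n-1}\beta$ \cite[Theorem 2.2.15]{La}. Hence $D\cdot H^n\leq n\tau\, D\cdot H^{n-1}\cdot P$. Sum this over the components of $J_V$, with their multiplicities, and let $\tau$ tend to $2(r-1)/r$. By \eqref{eq:numbers},
$$
b'\leq\frac{(2r-3)(r-1)}{r}\,k .
$$
This contradicts \eqref{eq:lower}.
\end{proof}

If $r=2$ and $d$ is odd, then $V$ has only finitely many line subbundles of degree $(d-1)/2$ \cite{LN}, so $\Sigma\neq\SU_V$. In this case Theorem \ref{every} applies to every point of $M$, for all $g\geq3$. For general $r$, some assumption on the genus is needed.

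\begin{proposition}\label{example}
Let $r=g+2$, and let $\xi$ be general of degree $g+1$. There is a stable bundle $V$ with $\Sigma\neq\SU_V$ such that the Hecke curves in $M$ through $V$ do not detect triviality.
\end{proposition}

\begin{proof}
We have $h^0(\xi)=2$ and $h^1(\xi(-y))=0$ for all $y\in X$. Fix $s\in H^0(\xi)$ with reduced zero divisor $Z$. Let $A\subset H^1(\xi^{-1})\cong\CC^{2g}$ be a general subspace of dimension $g+1=r-1$, and let
$$
0\too A^*\otimes\SO_X\too V\stackrel{\pi}{\too}\xi\too0
$$
be the corresponding extension.

For $0<e\leq r$ and $j<r$, there is a stable bundle of rank $r$ and degree $e$ with $j$ independent sections if $r\leq e+(r-j)g$ \cite[Theorem B]{BGN}. By stability, the sections span a trivial subbundle. Taking $j=r-1$ and $e=r-1,\,r$, we see that $V$ is stable, and that so is a general extension $F^+$ of $\xi(x)$ by $\SO_X^{\oplus(r-1)}$, for general $x$. Since $H^1(\xi^{-1}(-x))\to H^1(\xi^{-1})$ is surjective, $V$ is contained in such a stable $F^+$. All proper subbundles of $F^+$ have slope less than $1$, hence less than $(r-1)/r$. So the Hecke curves defined by $F^+$ lie in $M$, and $\Sigma\neq\SU_V$.

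For $y\in Z$, consider the sequence
$$
0\too\SO_X(-y)\too V^*\otimes\xi(-y)\too A\otimes\xi(-y)\too0 .
$$
Its coboundary is the map $A\to H^1(\SO_X(-y))=H^1(\SO_X)$ given by multiplication by $s$. As $A$ is general, this map is surjective, and its kernel is a line $\CC a$. So $V^*\otimes\xi(-y)$ has $h^0=1$ and $h^1=0$. Let $f\in H^0(V^*\otimes\xi)$ be a lift of $a\otimes s$. Then $H^0(V^*\otimes\xi(-y))$ is spanned by $f-c_y\pi$ for some $c_y\in\CC$. The numbers $c_y$, $y\in Z$, are not all equal, because $H^0(V^*)=0$. Hence
\begin{equation}\label{eq:span}
\pi\in\sum_{y\in Z}H^0(V^*\otimes\xi(-y)).
\end{equation}

On the open substack of bundles $V'$ with $H^1(V'^*\otimes\xi)=0$, the spaces $H^0(V'^*\otimes\xi)$ form a vector bundle $\SP$ of rank $r+1$. Evaluation at $y$ maps $\SP$ to a bundle of rank $r$ with trivial determinant. Its maximal minors give a homomorphism $\varphi_y:\det\SP\to\SP$. For $y\in Z$, the image of $\varphi_y$ at $V$ is $H^0(V^*\otimes\xi(-y))$. By \eqref{eq:span}, some linear combination $\varphi$ of the $\varphi_y$ has image $\CC\pi$ at $V$. Let $\SE$ be the cokernel of $\varphi$, over the open substack where $\varphi\neq0$.

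Let $C$ be a Hecke curve $(x,\ell,\Pi)$ in $M$ through $V$. By Lemma \ref{sigma}, $\ell$ is not the fiber of a trivial line subbundle of $V$, so $\pi(\ell)\neq0$. It follows that $H^1((F^+)^*\otimes\xi)=0$. Thus $\SP$ is defined along $C$, and there is an exact sequence
$$
0\too H^0((F^+)^*\otimes\xi)\otimes\SO_C\too\SP|_C\too L\too0
$$
with $L\cong\det\SP|_C$. The composition of $\varphi$ with $\SP|_C\to L$ is nonzero at $V$, so it is an isomorphism. Therefore $\SE$ is defined and trivial along $C$.

The bundle $\End\SE$ descends to an open subset $U\subset M$ containing all these curves, and it is trivial on them. Since $M$ is smooth with $\Pic(M)=\ZZ$, and $U$ contains a complete curve, $M\setminus U$ has codimension at least two. Suppose that $\End\SE$ is trivial on $U$. Then its global sections form a matrix algebra, so over $U$ the bundle $\SE$ is a direct sum of copies of a power of $\Theta$. This power is trivial, because it has degree zero on $C$. But the center of ${\rm SL}_r$ acts nontrivially on the fibers of $\SE$. Hence $\End\SE$ is not trivial.
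\end{proof}

We close with a remark on stationary families, of which the family in \cite[Section 5]{BG} is an example. They must be excluded in Proposition \ref{divisor}. Indeed, the bundles $\PP(F_b^\pm)$ then define a single point of a moduli space of semistable ${\rm PGL}_r$-bundles, and an ample divisor avoiding this point gives a divisor on $\SK$ which misses the family. We have not decided whether such a divisor can be a component of $\SK\setminus\SK_E$ for a vector bundle $E$ which is trivial on all members of the family.

\begin{thebibliography}{BGN}

\bibitem[AW]{AW} M. Andreatta and J. A. Wi\'sniewski, On manifolds whose tangent bundle contains an ample subbundle, \emph{Invent. Math.} 146 (2001), 209--217.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem[BG]{BG} I. Biswas and T. L. G\'omez, On vector bundles over moduli spaces trivial on Hecke curves, arXiv:2004.03223.

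\bibitem[BH]{BH} I. Biswas and N. Hoffmann, The line bundles on moduli stacks of principal bundles on a curve, \emph{Doc. Math.} 15 (2010), 35--72.

\bibitem[BdS]{BdS} I. Biswas and J. P. dos Santos, On the vector bundles over rationally connected varieties, \emph{C. R. Math. Acad. Sci. Paris} 347 (2009), 1173--1176.

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, Geography of Brill--Noether loci for small slopes, \emph{J. Algebraic Geom.} 6 (1997), 645--669.

\bibitem[DN]{DN} J.-M. Dr\'ezet and M. S. Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, \emph{Invent. Math.} 97 (1989), 53--94.

\bibitem[DS]{DS} V. G. Drinfeld and C. Simpson, $B$-structures on $G$-bundles and local triviality, \emph{Math. Res. Lett.} 2 (1995), 823--829.

\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, Unitary representations of the Virasoro and super-Virasoro algebras, \emph{Comm. Math. Phys.} 103 (1986), 105--119.

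\bibitem[He]{He} J. Heinloth, Hilbert--Mumford stability on algebraic stacks and applications to $\mathcal G$-bundles on curves, \emph{\'Epijournal G\'eom. Alg\'ebrique} 1 (2017).

\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Uniruled projective manifolds with irreducible reductive $G$-structures, \emph{J. Reine Angew. Math.} 490 (1997), 55--64.

\bibitem[HR]{HR} J.-M. Hwang and S. Ramanan, Hecke curves and Hitchin discriminant, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 801--817.

\bibitem[KR]{KR} V. G. Kac and A. K. Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem[LN]{LN} H. Lange and M. S. Narasimhan, Maximal subbundles of rank two vector bundles on curves, \emph{Math. Ann.} 266 (1983), 55--72.

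\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Geometry of Hecke cycles I, in \emph{C. P. Ramanujam---a tribute}, Springer, 1978, 291--345.

\bibitem[OSS]{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[WW]{WW} J. Wang and X. Wen, Stability of representation cohomology sheaves on moduli spaces of bundles, arXiv:2610.01481.

\bibitem[Wa]{Wa} R. S. Ward, On self-dual gauge fields, \emph{Phys. Lett. A} 61 (1977), 81--82.

\end{thebibliography}

\end{document}
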